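\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{longtable}

\newcommand{\I}{\ensuremath{\mathcal{I}}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Sub}{\mathrm{Subtype}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\coh}{\frown}
\newcommand{\dn}{{\downarrow}}
\newcommand{\also}{;\quad}

\makeatletter
\renewcommand{\tableofcontents}{\section*{Table of Contents}\@starttoc{toc}}
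\makeatother
\begin{document}

\title{A Short Consistency Proof for Higher-Order Logic with
  Unrestricted Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We give a short proof that Czajka's illative system~$\I_s$ and its
  extensional variant are consistent and conservative over classical
  first-order logic. These systems add higher-order logic, subtypes and
  basic inductive types to the untyped $\lambda$-calculus. Our model
  consists of ordinary finite $\lambda$-terms modulo the least theory
  closed under six rules, with quantifiers evaluated on generic
  parameters. Its correctness rests on three lemmas, none of which
  analyses the stages of the inductive definition. Generic parameters
  also remove an error in the treatment of equality in the original
  construction.
\end{abstract}

\tableofcontents

\section{Introduction}

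We give a new proof of the main results of Czajka's
paper~\cite{Czajka2013}: the illative systems~$\I_s$ and~$e\I_s$ are
consistent, and they prove the same first-order formulas as classical
first-order logic.

In these systems every untyped $\lambda$-term may be used as a
program, a formula or a type. Every recursion equation has a solution,
including $\varphi=\neg\varphi$. The paradoxes are meant to be blocked
by premises requiring that certain terms be proved to be propositions
or types. That such premises suffice has to be shown, and this is a
long-standing difficulty in illative logic~\cite{BBD1993}.

The argument of~\cite{Czajka2013} uses infinitely branching terms, a
rewriting system with more than twenty rules, and reduction relations
indexed by ordinals. Its core consists of two long case analyses: a
commutation lemma proved by induction on triples, and a simulation
lemma proved by induction on quadruples. The second lemma is in fact
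false because of the equality predicate
(Remark~\ref{rem_error}).

We keep from~\cite{Czajka2013} the idea that quantifiers range over
set-theoretic objects fixed in advance, but dispense with all the
machinery just listed. Terms are finite, and there is a single
inductively defined equality. The simulation lemma is replaced by a
short substitution argument. Truth is separated from falsity by a
standard domain model, which is easy to obtain because it may interpret
equality as always true. After that, confluence is elementary.

Sect.~\ref{sec_system} recalls the systems. Sect.~\ref{sec_results}
states the theorems and explains the proof, and
Sect.~\ref{sec_related} discusses the sources of its ingredients. The
appendices contain the complete proofs. They are carried out in~ZFC
and use no result of~\cite{Czajka2013}. We quote only the
Church-Rosser theorem for $\beta$-reduction, two elementary facts on
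commuting relations, and G\"odel's completeness theorem.

\section{The Illative System}\label{sec_system}

This section restates the systems of~\cite{Czajka2013}.

\begin{definition}\rm
  A \emph{basic inductive type} is an expression
  \[
  \iota=\mu(\langle\iota_{1,1},\ldots,\iota_{1,n_1}\rangle,\ldots,
  \langle\iota_{m,1},\ldots,\iota_{m,n_m}\rangle)
  \]
  with $m\ge1$ and $n_i\ge0$, where each $\iota_{i,j}$ is~$\star$ or a
  previously formed basic inductive type. We let $\iota_{i,j}^*$
  be~$\iota$ if $\iota_{i,j}=\star$, and $\iota_{i,j}$ otherwise.
  Each~$\iota$ has its own constructors~$c_i$, tests~$o_i$ and
  destructors~$d_{i,k}$, for $1\le i\le m$ and $1\le k\le n_i$.

  The \emph{terms} of~$\I_s$ are the untyped $\lambda$-terms, up to
  $\alpha$-conversion, whose constants are the basic inductive types
  with their constructors, tests and destructors, the members of a
  set~$\Sigma_s$, and
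  \[
  \Type,\ \Prop,\ \Is,\ \Sub,\ \Fun,\ \forall,\ \vee,\ \bot,\
  \epsilon,\ \Eq,\ \Cond.
  \]
  We write $\vee$ infix and use the following abbreviations. In the
  last two, the displayed bound variables are fresh.
  \[
  \begin{array}{rcl@{\qquad}rcl}
    t:\alpha&\equiv&\Is\,t\,\alpha &
    s=t&\equiv&\Eq\,s\,t\\
    \set{x:\alpha}{\varphi}&\equiv&\Sub\,\alpha\,(\lambda x.\varphi) &
    \alpha\to\beta&\equiv&\Fun\,\alpha\,\beta\\
    \forall x:\alpha.\varphi&\equiv&\forall\,\alpha\,(\lambda x.\varphi) &
    \exists x:\alpha.\varphi&\equiv&\neg\forall x:\alpha.\neg\varphi\\
    \neg\varphi&\equiv&\varphi\supset\bot &
    \top&\equiv&\bot\supset\bot\\
    \varphi\wedge\psi&\equiv&\neg(\neg\varphi\vee\neg\psi)\\
    \varphi\supset\psi&\equiv&\forall x:\set{y:\Prop}{\varphi}.\psi\\
    s=_\alpha t&\equiv&
    \multicolumn{4}{l}{(\lambda zxy.\forall p:z\to\Prop.\,px\supset py)\,\alpha\,s\,t}
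  \end{array}
  \]
  Judgements have the form $\Gamma\vdash\varphi$, with $\Gamma$ a
  finite set of terms. Apart from axiom~1 we suppress~$\Gamma$, so a
  premise $\Delta\vdash\psi$ stands for $\Gamma,\Delta\vdash\psi$.
  Constructors are applied to the number of arguments given by their
  arity.

  \medskip\noindent{\bf Axioms}
  \[
  \begin{array}{l@{\ }l@{\qquad}l@{\ }l}
    1:&\Gamma,\varphi\vdash\varphi & 6:&\neg(o_i(c_j\,t_1\ldots t_{n_j}))\quad(i\ne j)\\
    2:&t=t & 7:&d_{i,k}(c_i\,t_1\ldots t_{n_i})=t_k\\
    3:&\Prop:\Type & \bot_t:&\bot:\Prop\\
    4:&\iota:\Type & c:&\forall p:\Prop.\,p\vee\neg p\\
    5:&o_i(c_i\,t_1\ldots t_{n_i}) & \beta:&(\lambda x.s)t=s[x/t]
  \end{array}
  \]

  \noindent{\bf Rules}
  \begin{longtable}{l@{\quad}l@{\qquad}l}
    & premises & conclusion\\ \hline
    $\forall_i$ & $\alpha:\Type\also x:\alpha\vdash\varphi$ & $\forall x:\alpha.\varphi$\\
    $\forall_e$ & $\forall x:\alpha.\varphi\also t:\alpha$ & $\varphi[x/t]$\\
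    $\forall_t$ & $\alpha:\Type\also x:\alpha\vdash\varphi:\Prop$ & $(\forall x:\alpha.\varphi):\Prop$\\
    $\exists_i$ & $\alpha:\Type\also t:\alpha\also\varphi[x/t]$ & $\exists x:\alpha.\varphi$\\
    $\exists_e$ & $\exists x:\alpha.\varphi\also x:\alpha,\varphi\vdash\psi$ & $\psi$\\
    $\vee_i$ & $\varphi_k$ \ ($k=1$ or $2$) & $\varphi_1\vee\varphi_2$\\
    $\vee_e$ & $\varphi_1\vee\varphi_2\also\varphi_1\vdash\psi\also\varphi_2\vdash\psi$ & $\psi$\\
    $\vee_t$ & $\varphi:\Prop\also\psi:\Prop$ & $(\varphi\vee\psi):\Prop$\\
    $\wedge_e$ & $\varphi_1\wedge\varphi_2$ & $\varphi_k$ \ ($k=1$ or $2$)\\
    $\supset_{t2}$ & $(\varphi\supset\psi):\Prop$ & $\varphi:\Prop$\\
    $\bot_e$ & $\bot$ & $\varphi$\\
    $p_i$ & $\varphi$ & $\varphi:\Prop$\\
    $\to_i$ & $\alpha:\Type\also x:\alpha\vdash t:\beta$ & $(\lambda x.t):\alpha\to\beta$\\
    $\to_e$ & $s:\alpha\to\beta\also t:\alpha$ & $st:\beta$\\
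    $\to_t$ & $\alpha:\Type\also\beta:\Type$ & $(\alpha\to\beta):\Type$\\
    $s_i$ & $\set{x:\alpha}{\varphi}:\Type\also t:\alpha\also(\lambda x.\varphi)t$ & $t:\set{x:\alpha}{\varphi}$\\
    $s_e$ & $t:\set{x:\alpha}{\varphi}$ & $\varphi[x/t]$\\
    $s_{et}$ & $t:\set{x:\alpha}{\varphi}$ & $t:\alpha$\\
    $s_t$ & $\alpha:\Type\also x:\alpha\vdash\varphi:\Prop$ & $\set{x:\alpha}{\varphi}:\Type$\\
    $\epsilon_i$ & $\exists x:\alpha.\top$ & $\epsilon\alpha:\alpha$\\
    $c_1$ & $\varphi$ & $\Cond\,\varphi\,s\,t=s$\\
    $c_2$ & $\neg\varphi$ & $\Cond\,\varphi\,s\,t=t$\\
    $c_3$ & $\varphi\vdash s=s'\also\varphi:\Prop$ & $\Cond\,\varphi\,s\,t=\Cond\,\varphi\,s'\,t$\\
    $c_4$ & $\neg\varphi\vdash t=t'\also\varphi:\Prop$ & $\Cond\,\varphi\,s\,t=\Cond\,\varphi\,s\,t'$\\
    $c_5$ & $\varphi:\Prop$ & $\Cond\,\varphi\,t\,t=t$\\
    eq & $\varphi\also\varphi=\psi$ & $\psi$\\
    sym & $s=t$ & $t=s$\\
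    trans & $r=s\also s=t$ & $r=t$\\
    app & $s=s'\also t=t'$ & $st=s't'$\\
    $\xi$ & $s=t$ & $(\lambda x.s)=(\lambda x.t)$\\
    $i_i$ & $\Delta_i\vdash t(c_i\,x_1\ldots x_{n_i})$ for $i=1,\ldots,m$ & $\forall x:\iota.\,tx$\\
    $i_t$ & $t_j:\iota_{i,j}^*$ for $j=1,\ldots,n_i$ & $c_i\,t_1\ldots t_{n_i}:\iota$
  \end{longtable}
  \noindent Here $\Delta_i$ consists of all $x_j:\iota_{i,j}^*$ and of
  $tx_j$ for those~$j$ with $\iota_{i,j}=\star$. In $\forall_i$,
  $\forall_t$, $\exists_e$, $\to_i$, $s_t$, $\xi$ and~$i_i$ the
  variables $x,x_1,x_2,\ldots$ are eigenvariables. They are not free
  in $\Gamma$, $\alpha$, $\beta$, nor in~$\psi$ for~$\exists_e$, nor
  in~$t$ for~$i_i$.\footnote{For~$s_t$ the condition
    $x\notin FV(\Gamma)$ is not printed in~\cite{Czajka2013}, but the
    soundness theorem there relies on it. It cannot be omitted. Take
    $L=\forall y:S.\,y$, where $S\equiv\set{x:\Prop}{\varphi}$ and
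    $\varphi\equiv\Cond\,x\,\top\,L$. Without the condition, $p_i$
    and~$s_t$ give $\varphi\vdash S:\Type$, and $\exists_e$
    discharges~$\varphi$. Then $L:\Prop$. Now $L$ implies $\bot:S$ and
    hence~$\bot$, while $\neg L$ implies~$L$.}

  The system~$e\I_s$ has two more rules:
  \begin{itemize}
  \item[$e_f$:] from $\alpha:\Type$ and $\beta:\Type$ infer
    \[
    \forall f:\alpha\to\beta.\,\forall g:\alpha\to\beta.\,
    (\forall x:\alpha.\,fx=_\beta gx)\supset(f=_{\alpha\to\beta}g);
    \]
  \item[$e_b$:] from $\varphi\supset\psi$ and $\psi\supset\varphi$
    infer $\varphi=\psi$.
  \end{itemize}
  Derivability from an infinite set means derivability from a finite
  subset.
\end{definition}

Observe that $\to_i$ does not require $\beta:\Type$. The model must
therefore account for assertions such as $t:\Prop\to\Type$, and for
$t:\alpha\to\beta$ with $\alpha$ empty and $\beta$ arbitrary.

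\section{Conservativity and Consistency}\label{sec_results}

Let $\FO$ be classical first-order logic without equality, with
connectives $\bot$, $\supset$ and~$\forall$. Its axioms are
$\Delta,\varphi\vdash\varphi$ and
$\Delta\vdash\neg\neg\varphi\supset\varphi$, and its rules are the
usual introduction and elimination rules for $\supset$ and~$\forall$.

We assume that $\Sigma_s$ contains a constant~$\delta$ and all the
function and relation symbols. We identify a first-order term or
formula with the $\I_s$-term obtained by currying applications and
reading $\forall x$ as $\forall x:\delta$. This is the translation
of~\cite{Czajka2013}. An $n$-ary symbol~$c$ is assigned the term
$\tau_c\equiv\delta\to\cdots\to\delta\to\gamma$ with $n$ arrows, where
$\gamma$ is~$\delta$ for a function symbol and $\Prop$ for a relation
symbol. The context~$\Gamma(\Delta)$ consists of $\delta:\Type$, all
$c:\tau_c$, all $x:\delta$ with $x\in FV(\Delta)$, and $y:\delta$ for
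one further variable~$y$.

\begin{theorem}\label{thm_conservative}
  Let $\I$ be $\I_s$ or~$e\I_s$. For every set~$\Delta$ of first-order
  formulas and every first-order formula~$\varphi$,
  \[
  \Delta\vdash_\FO\varphi\quad\mbox{iff}\quad
  \Gamma(\Delta,\varphi),\Delta\vdash_\I\varphi.
  \]
\end{theorem}

\begin{theorem}\label{thm_consistent}
  Neither $\I_s$ nor $e\I_s$ derives~$\bot$.
\end{theorem}

We prove Theorem~\ref{thm_consistent} in Appendices~\ref{app_model}
and~\ref{app_sound}, and deduce Theorem~\ref{thm_conservative} from
the same model in Appendix~\ref{app_fo}. Here is an informal account.

One would like to declare $\forall x:\alpha.\varphi$ true as soon as
$\varphi[x/r]$ is true for all terms~$r$ of type~$\alpha$. This is not
an inductive definition, since more terms acquire type~$\alpha$ as
more terms become true. So a type is taken to be a fixed set of
set-theoretic \emph{objects}, and a term has this type if it
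\emph{represents} one of them. We write $r\succ a$ when $r$
represents~$a$.

For each object~$a$ we add infinitely many constants, the
\emph{parameters} for~$a$. A parameter is evaluated only when it has
enough arguments to return a first-order value. Thus a fresh parameter
is a generic representative of~$a$, about which nothing else is known.
A universal statement is declared true when it holds for all the
relevant parameters, and false when some term is a counterexample.
Both conditions are positive, so they define a least
theory~$\approx$. Three facts about it are needed.
\begin{enumerate}
\item \emph{Genericity.} What holds of a fresh parameter for~$a$ holds
  of every $r\succ a$. This is proved by substitution, with an
  induction on~$a$.
\item \emph{Separation.} Distinct first-order values, in particular
  truth and falsity, are not identified. This is read off from a
  domain model. No rule makes an equation false, so that model can
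  take $\Eq$ to be constantly true, and all constants become monotone.
\item \emph{Inversion.} If a logical constant applied to its arguments
  has a value, then the condition of the corresponding rule holds. By
  separation the rules do not conflict. Their conditions refer
  to~$\approx$, so reduction preserves them automatically. Confluence,
  and with it inversion, follows at once.
\end{enumerate}
Only $\Eq$, $\Cond$ and~$\forall$ have rules of their own. The typing
predicate, the type formers and the choice operator are obtained from
parameters for four particular objects. Disjunction and the operations
on inductive types are $\lambda$-definable from the rest.

\begin{remark}\label{rem_error}
  Genericity cannot be had with one constant per object. The
  construction of~\cite{Czajka2013} rests on two properties, listed at
  the end of Sect.~3 there: reduction is Church-Rosser; and if
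  $t_2\succ c$ and $t_1c$ reduces to a truth value, then $t_1t_2$
  reduces to the same value. These are incompatible. Let $c$ be the
  constant for the identity on truth values, and let
  $t_2\equiv\lambda x.x$ and $t_1\equiv\lambda y.\Eq\,y\,c$. Then
  $t_1c$ reduces to true, but $t_1t_2$ does so only if the distinct
  normal forms $c$ and $\lambda x.x$ are convertible.

  The problem affects the model itself. If $E$ is an empty type, then
  $E\to\Prop$ has just one constant, so the model satisfies
  $\forall f:E\to\Prop.\,\forall g:E\to\Prop.\,f=g$. The instance
  $(\lambda x.\top)=(\lambda x.\bot)$ does not hold in it, so
  $\forall_e$ is not validated. In our model $f$ and~$g$ must also be
  tested on two different parameters.
\end{remark}

\section{Related Work}\label{sec_related}

\subsection{Models of Illative Systems}

The closest work is Czajka's. Fixing a hierarchy of set-theoretic
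types, relating terms to its elements, and deriving conservativity by
extending a first-order structure all come
from~\cite{Czajka2011,Czajka2013JSL,Czajka2013}. The earlier
higher-order construction~\cite{Czajka2013JSL} also proceeds by
ordinal stages, and its system has no equality predicate, conditional
or inductive types. Czajka's thesis~\cite{Czajka2015} gives model
constructions for further strong illative systems. We have not
examined those constructions in detail, and make no claim about how
they treat the issue in Remark~\ref{rem_error}. Defining truth for an
untyped calculus by a positive induction is a much older idea; see
Aczel~\cite{Aczel1980}.

\subsection{The Techniques Used}

Howe~\cite{Howe1996} adds set-theoretic functions as constants to an
untyped programming language, following work with
Stoller~\cite{HoweStoller1994}. Quantifiers are interpreted by
$\kappa$-continuous functions in the work of Flagg and
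Myhill~\cite{FlaggMyhill1989} and of Berline and
Grue~\cite{BerlineGrue1997}. The domain in Sect.~\ref{sec_separation}
is a standard one of this kind, built from tokens with a preorder and
a coherence relation in the style of Krivine~\cite{Krivine1993}. Such a
domain cannot by itself be the required model: if $\Eq$ is monotone,
truth is maximal, and $\Eq\,a\,b$ is true only for $a=b$, then the
order is trivial.

The plan of first separating the truth values in a model, and only
then proving confluence of conditional rules, is taken from de
Vrijer~\cite{deVrijer1990}. For confluence of rules whose conditions
refer to conversion see Bergstra and Klop~\cite{BergstraKlop1986}. Our
confluence argument is the one used for Mitschke's theorem on
$\delta$-reduction~\cite[Sect.~15.3]{Barendregt1984}. The induction in
the genericity lemma follows the familiar pattern of cut elimination.
Our contribution is the theory with generic parameters, which allows
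these standard arguments to be applied one after another.

\section{Conclusion}

The consistency of~$\I_s$ and~$e\I_s$ and their conservativity over
first-order logic follow from one inductive definition and three short
lemmas. The theorems of~\cite{Czajka2013} thus stand, although the
model given there has to be changed. We have not addressed the
conjecture of that paper on conservativity over higher-order logic.

\appendix

\section{Model Construction}\label{app_model}

The construction depends on an arbitrary set~$M$ of
\emph{individuals}. For Theorem~\ref{thm_consistent} any~$M$ will do.

\subsection{Objects and the Theory}

\begin{definition}\rm
  The \emph{atoms} are $\true$, $\false$, the individuals, and the
  names introduced below. They are regarded as distinct fresh
  constants. Put $\langle s,t\rangle\equiv\lambda z.\Cond\,z\,s\,t$
  with $z$ fresh. A \emph{datum} is a term built from atoms by this
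  pairing. Data are coded so that no datum is a set-theoretic
  function. Let $\Bool=\{\true,\false\}$, and let $G$ be the set of
  data containing no names.

  For a set~$X$ of data, let $\Tc(X)$ be the least family that
  contains~$X$ and is closed under subsets and under forming the
  set~$B^A$ of all functions from~$A$ to~$B$. Put $\Tc_0=\Tc(G)$, give
  each $A\in\Tc_0$ a \emph{name}~$\nm A$, and let $U$ be the set of
  these names. Then put $\Tc=\Tc(G\cup U)\supseteq\Tc_0$ and give
  names to the remaining members of~$\Tc$ too. From now on $A,B,C$
  range over~$\Tc$.

  Fix an infinite regular cardinal~$\kappa$ exceeding the cardinality
  of~$\Tc$ and of each of its members. A set is \emph{small} if its
  cardinality is less than~$\kappa$.
\end{definition}

\begin{definition}\rm
  \emph{Objects}, and the relation of being \emph{apart}, are
  generated as follows.
  \begin{itemize}
  \item Every datum is an object. Two data are apart if they are
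    distinct.
  \item A function from a small set of pairwise apart objects to
    objects is an object. Two functions are apart if their values at
    some common argument are apart.
  \end{itemize}
  An \emph{entry} of an object~$a$ is a tuple $(b_1,\ldots,b_n;v)$,
  $n\ge0$, such that $a(b_1)\cdots(b_n)$ is defined and is the
  datum~$v$. By $\one_A$ we denote the function on~$A$ with constant
  value~$\true$.
\end{definition}

The objects form a set because $\kappa$ is regular. Induction on
objects means induction on the stage at which they are generated. By
induction on the generation of~$\Tc$, every $A\in\Tc$ is a small set
of pairwise apart objects.

\begin{definition}\label{def_theory}\rm
  \emph{Semantic terms} are the $\lambda$-terms whose constants are
  the atoms, $\Eq$, $\Cond$, $\forall$ and, for each object~$a$,
  infinitely many fresh constants called the \emph{parameters
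    for~$a$}. A \emph{theory} is an equivalence relation on semantic
  terms that contains $\beta$-conversion and is compatible with
  application and abstraction.

  Given a theory~$\sim$, we write $s\succ_\sim a$ and say that $s$
  \emph{represents}~$a$ if
  \[
  s\,q_1\ldots q_n\sim v
  \]
  for every entry $(b_1,\ldots,b_n;v)$ of~$a$ and all parameters $q_i$
  for~$b_i$. We write $s\lhd_\sim A$ if $s\succ_\sim a$ for some
  $a\in A$. The theory is \emph{closed} if it obeys the following
  rules.
  \[
  \begin{array}{l@{\quad}r@{\;\sim\;}l@{\quad}l}
    \mathrm{(P)} & p\,s_1\ldots s_n & v &
      \mbox{if $p$ is a parameter for an object with an entry}\\
    \multicolumn{3}{l}{} &
      \mbox{$(b_1,\ldots,b_n;v)$, and $s_i\succ_\sim b_i$ for all $i$}\\
    \mathrm{(E)} & \Eq\,s\,t & \true & \mbox{if $s\sim t$}\\
    \mathrm{(C1)} & \Cond\,s & \lambda xy.x & \mbox{if $s\sim\true$}\\
    \mathrm{(C2)} & \Cond\,s & \lambda xy.y & \mbox{if $s\sim\false$}\\
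    \mathrm{(A1)} & \forall\,\alpha\,s & \true &
      \mbox{if $\alpha\sim\nm A$ and $s\succ_\sim\one_A$}\\
    \mathrm{(A2)} & \forall\,\alpha\,s & \false &
      \mbox{if $\alpha\sim\nm A$ and $sr\sim\false$ for some $r\lhd_\sim A$}
  \end{array}
  \]
  All the conditions are monotone in~$\sim$, so there is a least
  closed theory~$\approx$. We write $\succ$ and~$\lhd$ for
  $\succ_\approx$ and~$\lhd_\approx$.
\end{definition}

For a datum~$v$, the relation $s\succ_\sim v$ says that $s\sim v$. For
a function~$f$, the relation $s\succ_\sim f$ says that
$sq\succ_\sim f(b)$ for all $b\in\dom f$ and all parameters~$q$
for~$b$. In particular, every term represents the empty function.

\begin{lemma}\label{lem_basic}
  Every parameter for~$a$ represents~$a$. The relation $s\succ a$ is
  preserved by replacing~$s$ with any $s'\approx s$. Both $\approx$
  and~$\succ$ are preserved by substitution for variables.
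\end{lemma}

\begin{proof}
  The first claim follows from~(P) by induction on~$a$, and the second
  is clear. If $s\approx t$ then
  $s[x/r]\approx(\lambda x.s)r\approx(\lambda x.t)r\approx t[x/r]$.
  The claim for~$\succ$ follows because parameters and data are closed
  terms. \qed
\end{proof}

\subsection{Genericity}

\begin{lemma}[Genericity]\label{lem_generic}
  Let $r\succ a$.
  \begin{enumerate}
  \item If $p$ is a parameter for~$a$ not occurring in~$s$, and
    $sp\succ b$, then $sr\succ b$.
  \item If $s\succ f$ and $a\in\dom f$, then $sr\succ f(a)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each~$a$, part~2 follows from part~1 by choosing a fresh~$p$. We
  prove part~1 by induction on~$a$.

  Consider simultaneous capture-avoiding substitutions~$\theta$ for
  variables and parameters. Call $\theta$ \emph{admissible} if, for
  every parameter~$q$, either $q\theta$ is a parameter for the same
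  object as~$q$, or $q$ is a parameter for~$a$ and $q\theta\succ a$.
  Variables may be sent anywhere. Define $t\sim t'$ to mean that
  $t\theta\approx t'\theta$ for all admissible~$\theta$. This is a
  theory; for abstraction, modify~$\theta$ to send the bound variable
  to a fresh one. We claim that for admissible~$\theta$
  \[
  t\succ_\sim c\quad\mbox{implies}\quad t\theta\succ c. \tag{$*$}
  \]
  Take an entry $(c_1,\ldots,c_n;v)$ of~$c$ and parameters $q_i$
  for~$c_i$. Choose distinct parameters $q_i'$ for~$c_i$ that do not
  occur in~$t$, and modify~$\theta$ to send $q_i'$ to~$q_i$. Applying
  this admissible substitution to $t\,q_1'\ldots q_n'\sim v$ gives
  $(t\theta)\,q_1\ldots q_n\approx v$, which proves~$(*)$.

  Now we show that $\sim$ is closed. Suppose the condition of a rule
  holds for~$\sim$, and let $\theta$ be admissible. By~$(*)$, the
  arguments satisfy the same condition for~$\approx$ after $\theta$ is
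  applied; in~(A2) one applies~$\theta$ to the witness as well. The
  right-hand sides are fixed by~$\theta$. So the same rule
  for~$\approx$ gives the required equation, with one exception. This
  is an instance $q\,s_1\ldots s_n\sim v$ of~(P) in which $q$ is a
  parameter for~$a$ and we know only that $q\theta\succ a$. Here
  $(b_1,\ldots,b_n;v)$ is an entry of~$a$ and $s_i\theta\succ b_i$.
  Each~$b_i$ is generated before~$a$, so $n$ applications of part~2 of
  the inductive hypothesis give
  $(q\theta)(s_1\theta)\ldots(s_n\theta)\approx v$, as required.

  Hence ${\approx}\subseteq{\sim}$, and so $sp\succ_\sim b$. Apply
  $(*)$ to the substitution that replaces $p$ by~$r$ and fixes
  everything else. \qed
\end{proof}

\subsection{Separation}\label{sec_separation}

We first recall a standard domain model of the $\lambda$-calculus.

\begin{definition}\rm
  We generate \emph{tokens} together with two relations on them,
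  $\le$ and~$\coh$ (\emph{coherence}). For sets of tokens, $X\le Y$
  means that each member of~$X$ is below some member of~$Y$, and
  $X\coh Y$ means that each member of~$X$ is coherent with each member
  of~$Y$. A set~$X$ is a \emph{clique} if $X\coh X$.
  \begin{itemize}
  \item Each atom is a token. It is comparable and coherent with
    itself and with no other token.
  \item If $X$ is a small clique and $g$ is a token, then $(X,g)$ is a
    token. We put
    \[
    \begin{array}{l@{\quad\mbox{iff}\quad}l}
      (X,g)\le(Y,h) & Y\le X\mbox{ and }g\le h,\\
      (X,g)\coh(Y,h) & X\coh Y\mbox{ implies }g\coh h.
    \end{array}
    \]
  \end{itemize}
  The process stops after $\kappa$ stages. Let $D$ be the set of
  downward closed cliques, and write $\dn X$ for the downward closure
  of~$X$. A function $\phi:D\to D$ is \emph{continuous} if
  $\phi(X)=\bigcup\set{\phi(\dn Y)}{Y\subseteq X\mbox{ small}}$ for
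  all $X\in D$. For $F,X\in D$ and continuous~$\phi$ put
  \begin{align*}
    F\cdot X&=\set{g}{(Y,g)\in F\mbox{ for some }Y\subseteq X},\\
    \Lambda\phi&=\set{(Y,g)}{Y\mbox{ a small clique},\ g\in\phi(\dn Y)}.
  \end{align*}
\end{definition}

By induction on tokens, $\le$ is a preorder, $\coh$ is reflexive and
symmetric, and $g\le g'\coh h'\ge h$ implies $g\coh h$. For the last
claim, suppose $(X,g)\le(X',g')\coh(Y',h')\ge(Y,h)$ and $X\coh Y$. The
inductive hypothesis gives $X'\coh Y'$, so $g'\coh h'$, and then
$g\coh h$. Thus $\dn X\in D$ for every clique~$X$.

The definitions give $F\cdot X\in D$. Continuous functions are
monotone, so $\Lambda\phi$ is downward closed. It is a clique, because
for $Y\coh Y'$ both $\phi(\dn Y)$ and $\phi(\dn Y')$ lie in
$\phi(\dn(Y\cup Y'))$. Finally, continuity says exactly that
$\Lambda\phi\cdot X=\phi(X)$.

Given values in~$D$ for the constants and an environment~$\rho$, put
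\[
\val x_\rho=\rho(x),\qquad
\val{st}_\rho=\val s_\rho\cdot\val t_\rho,\qquad
\val{\lambda x.t}_\rho=\Lambda(X\mapsto\val t_{\rho[x/X]}).
\]
This makes sense because $\val t_\rho$ is continuous in each
$\rho(x)$, by induction on~$t$. Indeed, a token of an application
depends on a small set of tokens of its two parts, and a small union
of small sets is small. A token of an abstraction depends on one token
of its body. As usual
$\val{s[x/t]}_\rho=\val s_{\rho[x/\val t_\rho]}$, so having equal
values in all environments is a theory.

We now interpret the constants. A clique containing an atom is a
singleton. Therefore any function $D\to D$ whose value is empty except
at singletons of atoms is continuous. Put $\val u=\{u\}$ for an
atom~$u$, and $\val\Eq=\val{\lambda xy.\true}$. Put
$\val\Cond=\Lambda\phi$, where $\phi$ sends $\{\true\}$ to
$\val{\lambda xy.x}$, sends $\{\false\}$ to $\val{\lambda xy.y}$, and
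is empty elsewhere. For data $v,w$ we then have
\[
\val{\langle v,w\rangle}=
\set{(\{\true\},g)}{g\in\val v}\cup\set{(\{\false\},g)}{g\in\val w}.
\]
By induction, the value of a datum is finite and nonempty, and the
values of distinct data are not coherent. For data~$v$ and functions~$f$
define recursively
\[
\hat v=\val v,\qquad
\hat f=\set{(\hat b,g)}{b\in\dom f,\ g\in\widehat{f(b)}}.
\]

\begin{lemma}\label{lem_hat}
  Let $a,a'$ be objects, $f$ an object which is a function, and
  $F,X\in D$.
  \begin{enumerate}
  \item The set $\hat a$ is a small clique. If $a$ and~$a'$ are apart
    then $\hat a\not\coh\widehat{a'}$.
  \item If $b\in\dom f$ and $\hat b\subseteq X$, then
    $\dn\hat f\cdot X=\dn\widehat{f(b)}$.
  \item If $\widehat{f(b)}\subseteq F\cdot\dn\hat b$ for all
    $b\in\dom f$, then $\hat f\subseteq F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. We use induction on objects; data were treated above. The set
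  $\hat f$ is small by regularity. Two of its tokens $(\hat b,g)$ and
  $(\widehat{b'},g')$ are coherent: if $b\ne b'$ then
  $\hat b\not\coh\widehat{b'}$, and if $b=b'$ then $g\coh g'$. If
  $f(b)$ and $f'(b)$ are apart, choose incoherent
  $g\in\widehat{f(b)}$ and $g'\in\widehat{f'(b)}$. Then $(\hat b,g)$
  and $(\hat b,g')$ are incoherent.

  2. The inclusion $\supseteq$ is clear. Conversely, suppose
  $Y\subseteq X$ and $(Y,h)\le(\widehat{b'},g)$, where $b'\in\dom f$
  and $g\in\widehat{f(b')}$. Then $\widehat{b'}\le Y$, so
  $\widehat{b'}\subseteq X$. Since $X$ is a clique, part~1 gives
  $b'=b$. Hence $h\le g\in\widehat{f(b)}$.

  3. For $g\in\widehat{f(b)}$ there is $(Y,g)\in F$ with
  $Y\le\hat b$. Then $(\hat b,g)\le(Y,g)$, so $(\hat b,g)\in F$. \qed
\end{proof}

Interpret every parameter for~$a$ by~$\dn\hat a$. It remains to
interpret~$\forall$. For $A\in\Tc$ put
\[
\phi_A(F)=
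\begin{cases}
  \{\true\} & \mbox{if }\widehat{\one_A}\subseteq F,\\
  \{\false\} & \mbox{if $\false\in F\cdot Z$ for some $Z\in D$ and
    $a\in A$ with $\hat a\subseteq Z$},\\
  \emptyset & \mbox{otherwise}.
\end{cases}
\]
The first two cases exclude each other: in the first, the clique
$F\cdot Z$ contains~$\true$ for every such~$Z$. Each of them is
preserved by enlarging~$F$ and is witnessed by a small subset of~$F$,
so $\phi_A$ is continuous. Put $\val\forall=\Lambda\phi$, where $\phi$
sends each $\{\nm A\}$ to $\Lambda\phi_A$ and is empty elsewhere.

\begin{lemma}[Separation]\label{lem_separation}
  No term represents two objects which are apart. In particular,
  $v\not\approx w$ for distinct data $v,w$.
\end{lemma}

\begin{proof}
  Let $s\sim t$ mean that $\val s_\rho=\val t_\rho$ for all~$\rho$.
  Induction on~$a$, using Lemma~\ref{lem_hat}(3) for functions, shows
  that
  \[
  s\succ_\sim a\quad\mbox{implies}\quad
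  \hat a\subseteq\val s_\rho\mbox{ for all }\rho.
  \]
  It follows that the theory~$\sim$ is closed. Rule~(P) holds by $n$
  applications of Lemma~\ref{lem_hat}(2). The equation in~(E) holds
  unconditionally. The other four rules hold by the definitions of
  $\val\Cond$ and~$\val\forall$, with $Z=\val r_\rho$ in~(A2).

  Hence ${\approx}\subseteq{\sim}$. If $s\succ a$ and $s\succ a'$,
  then $\hat a$ and~$\widehat{a'}$ both lie in the clique
  $\val s_\rho$. By Lemma~\ref{lem_hat}(1), $a$ and~$a'$ are not
  apart. \qed
\end{proof}

\subsection{Inversion}

An \emph{$R$-redex} is the left-hand side of an instance of a rule in
Definition~\ref{def_theory} whose condition holds for~$\approx$. Its
\emph{contractum} is the right-hand side, which is always a closed
term. Let $\to_R$ be contraction of an $R$-redex in any context, and
let $\to_{\beta R}$ be the union of $\to_\beta$ and~$\to_R$.

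We use the Church-Rosser theorem for~$\to_\beta$ and two facts
from~\cite[Sect.~3.3]{Barendregt1984}. Two relations \emph{commute} if
any two reduction sequences from one term, one in each relation, can
be joined by continuing each in the other relation. First, $\to_1$
and~$\to_2$ commute if $s\to_1t_1$ and $s\to_2t_2$ always yield a term
reachable from~$t_1$ by $\to_2$-steps and from~$t_2$ by at most one
$\to_1$-step. Second, the union of two commuting confluent relations
is confluent (the Hindley-Rosen lemma).

\begin{lemma}[Inversion]\label{lem_inversion}
  Let $h$ be $\Eq$, $\forall$, or a parameter for an object all of
  whose entries have exactly two arguments. If $h\,s\,t\approx u$ for
  an atom~$u$, then $h\,s\,t$ is an $R$-redex with contractum~$u$.
\end{lemma}

\begin{proof}
  The conversion relation of~$\to_{\beta R}$ is a theory contained
  in~$\approx$. It is closed, since a condition that holds for it also
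  holds for~$\approx$. So it equals~$\approx$. Next we note two
  properties of redexes.
  \begin{itemize}
  \item[(a)] An $R$-redex remains one, with the same contractum, if
    its arguments are replaced by $\approx$-equal terms or if terms
    are substituted for its variables. This follows from
    Lemma~\ref{lem_basic}.
  \item[(b)] For a constant~$k$ and terms $s_1,s_2,\ldots$ there is at
    most one~$n$ such that $k\,s_1\ldots s_n$ is an $R$-redex, and its
    contractum is unique. For a parameter this holds because the
    domain of each function consists of pairwise apart objects, so by
    Lemma~\ref{lem_separation} the terms $s_1,s_2,\ldots$ determine
    $b_1,b_2,\ldots$ in turn. For $\Cond$ and~$\forall$ it holds
    because $\true\not\approx\false$, and for $\Eq$ it is trivial.
  \end{itemize}
  By~(b), two different $R$-redexes in a term are disjoint, or one
  lies in an argument of the other. In the latter case, by~(a),
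  contracting the outer one gives the same result before and after
  contracting the inner one. So the reflexive closure of~$\to_R$ has
  the diamond property, and $\to_R$ is confluent.

  Now compare a $\beta$-step with an $R$-step. Disjoint steps commute.
  If the $\beta$-redex lies in an argument of the $R$-redex, we argue
  as before. Otherwise the $R$-redex lies in the body or the argument
  of the $\beta$-redex. After the $\beta$-step its copies are still
  $R$-redexes, by~(a), and contracting them all gives the same term as
  the $R$-step followed by the $\beta$-step. So $\to_\beta$
  and~$\to_R$ commute, and $\to_{\beta R}$ is confluent.

  As $u$ is a normal form, $h\,s\,t$ reduces to~$u$. Neither $h$ nor a
  term $h\,s'$ is a redex, so the first step not inside the arguments
  contracts the whole term. By~(a), $h\,s\,t$ is itself an $R$-redex.
  Its contractum is a datum $\approx$-equal to~$u$, and hence is~$u$
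  by Lemma~\ref{lem_separation}. \qed
\end{proof}

\section{Soundness}\label{app_sound}

\begin{definition}\rm
  Define four objects as follows, where $f$ ranges over $\Bool^A$ and
  the last $\emptyset$ on the left is the empty function.
  \[
  \begin{array}{r@{\;=\;}l@{\qquad}l}
    \mathit{is}(\nm A) & \one_A\\
    \mathit{sub}(\nm A)(f) & \nm{f^{-1}(\true)}\\
    \mathit{eps}(\nm A) & \mbox{a chosen element of $A$} & (A\ne\emptyset)\\
    \mathit{fun}(\nm A)(\nm B) & \nm{B^A} & (A\ne\emptyset)\\
    \mathit{fun}(\nm\emptyset)(\emptyset) & \nm{\{\emptyset\}}
  \end{array}
  \]
  We read the constants of~$\I_s$ as closed semantic terms. The
  constants $\Eq$, $\Cond$, $\forall$ stand for themselves, and
  $\Sub$, $\epsilon$, $\Fun$ for fixed parameters for $\mathit{sub}$,
  $\mathit{eps}$, $\mathit{fun}$. With $p$ a parameter
  for~$\mathit{is}$, put
  \begin{gather*}
    \Is\equiv\lambda xy.\,p\,y\,x,\qquad
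    \Prop\equiv\nm\Bool,\qquad \Type\equiv\nm U,\qquad \bot\equiv\false,\\
    \vee\equiv\lambda xy.\,\exists z:\Prop.\,\Cond\,z\,x\,y.
  \end{gather*}
  Let $[s_1,\ldots,s_k]\equiv\langle s_1,\langle s_2,\ldots\langle
  s_k,\false\rangle\ldots\rangle\rangle$, and let
  $\pi_j\equiv\lambda x.\,x\,\false\ldots\false\,\true$ with $j-1$
  copies of~$\false$. By (C1) and~(C2),
  $\pi_j[s_1,\ldots,s_k]\approx s_j$. For an inductive type~$\iota$
  with $m$ constructors put
  \[
  c_i\equiv\lambda x_1\ldots x_{n_i}.[e_1,\ldots,e_m,x_1,\ldots,x_{n_i}],
  \qquad o_i\equiv\pi_i,\qquad d_{i,k}\equiv\pi_{m+k},
  \]
  where $e_i\equiv\true$ and the other $e_j$ are~$\false$. By
  recursion on~$\iota$, let $\bar\iota\subseteq G$ be the least set
  containing, for each~$i$, the datum
  $[e_1,\ldots,e_m,v_1,\ldots,v_{n_i}]$ whenever
  $v_j\in\overline{\iota_{i,j}^*}$ for all~$j$. We read $\iota$
  as~$\nm{\bar\iota}$. The constants in~$\Sigma_s$ are read as
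  arbitrary closed semantic terms.
\end{definition}

Call a semantic term \emph{true} if it is $\approx\true$ and
\emph{false} if it is $\approx\false$. We abbreviate
$\alpha\approx\nm A$ to $\alpha\approx A$. By
Lemma~\ref{lem_separation}, no term is both true and false, and
$\alpha\approx A$ holds for at most one~$A$.

\begin{lemma}\label{lem_truth}
  The following hold for all semantic terms.
  \begin{itemize}
  \item[(a)] $s=t$ is true iff $s\approx t$.
  \item[(b)] $s:\alpha$ is true iff $\alpha\approx A$ and $s\lhd A$
    for some~$A$. So $s:\Prop$ is true iff $s$ is true or false, and
    $\alpha:\Type$ is true iff $\alpha\approx A$ for some
    $A\in\Tc_0$.
  \item[(c)] $\forall\,\alpha\,s$ is true iff for some~$A$ we have
    $\alpha\approx A$ and $sr$ is true for all $r\lhd A$. It is false
    iff for some~$A$ we have $\alpha\approx A$ and $sr$ is false for
    some $r\lhd A$.
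  \item[(d)] $s\lhd B^A$ iff $sr\lhd B$ for all $r\lhd A$.
  \item[(e)] $(\alpha\to\beta)\approx C$ iff either
    $\alpha\approx\emptyset$ and $C=\{\emptyset\}$, or
    $\alpha\approx A\ne\emptyset$, $\beta\approx B$ and $C=B^A$ for
    some $A,B$.
  \item[(f)] $\Sub\,\alpha\,s\approx C$ for some~$C$ iff
    $\alpha\approx A$ and $s\lhd\Bool^A$ for some~$A$. In that case
    $C\subseteq A$, and $r\lhd C$ iff $r\lhd A$ and $sr$ is true.
  \item[(g)] $\varphi\supset\psi$ is true iff $\varphi$ is false or
    both are true. It is false iff $\varphi$ is true and $\psi$ is
    false. So $\neg\varphi$ is true iff $\varphi$ is false, and false
    iff $\varphi$ is true.
  \item[(h)] $\exists x:\alpha.\varphi$ is true iff for some~$A$ we
    have $\alpha\approx A$ and $\varphi[x/r]$ is true for some
    $r\lhd A$. The term $\varphi\vee\psi$ is true iff one of
    $\varphi,\psi$ is true, and false iff both are false. The term
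    $\varphi\wedge\psi$ is true iff both are true.
  \item[(i)] If $\alpha\approx A$, $s\succ a\in A$ and
    $s'\succ a'\in A$, then $s=_\alpha s'$ is true if $a=a'$ and false
    otherwise.
  \end{itemize}
\end{lemma}

\begin{proof}
  The equivalences in (a), (b) and~(e) are rules (E) and~(P) in one
  direction and Lemma~\ref{lem_inversion} in the other. So is the
  first claim of~(f), where $C=f^{-1}(\true)$ for some
  $f\in\Bool^A$ with $s\succ f$. The rest of~(f) follows, because
  $r\succ a\in A$ gives $sr\approx f(a)$ by
  Lemma~\ref{lem_generic}(2).

  In~(d), the forward implication is Lemma~\ref{lem_generic}(2).
  Conversely, for each $a\in A$ choose a parameter~$p$ for~$a$ not
  occurring in~$s$, and an element $f(a)\in B$ with $sp\succ f(a)$. By
  Lemma~\ref{lem_generic}(1), $sq\succ f(a)$ for every parameter~$q$
  for~$a$. So $s\succ f$.

  Taking $B=\{\true\}$ in~(d), we see that $s\succ\one_A$ iff $sr$ is
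  true for all $r\lhd A$. Now (c) follows from (A1), (A2) and
  Lemma~\ref{lem_inversion}.

  For~(g), by (d) and~(f) we have $\set{y:\Prop}{\varphi}\approx C$
  for some~$C$ iff $\varphi$ is true or false, and then $C$ is
  nonempty iff $\varphi$ is true. Apply~(c).

  By (c) and~(g), $\exists x:\alpha.\varphi$ is true under the
  condition stated in~(h), and is false iff $\alpha\approx A$ and
  $\varphi[x/r]$ is false for all $r\lhd A$. With (C1) and~(C2) this
  gives the claims for~$\vee$, and then (g) gives the claim
  for~$\wedge$.

  In~(i), $(\alpha\to\Prop)\approx\Bool^A$. If $r\succ f\in\Bool^A$
  then $rs\approx f(a)$ and $rs'\approx f(a')$. So if $a=a'$, every
  implication $rs\supset rs'$ with $r\lhd\Bool^A$ is true. If
  $a\ne a'$, it is false when $r$ is a parameter for the
  characteristic function of~$\{a\}$. \qed
\end{proof}

\begin{theorem}\label{thm_sound}
  Suppose $\Gamma\vdash_{e\I_s}\varphi$, and let $\sigma$ be a
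  substitution of semantic terms for variables. If all members of
  $\Gamma\sigma$ are true, then so is $\varphi\sigma$.
\end{theorem}

\begin{proof}
  We use induction on the derivation. Letters in parentheses refer to
  Lemma~\ref{lem_truth}, and we leave~$\sigma$ implicit. Changing
  $\sigma$ at an eigenvariable keeps $\Gamma$ true. Hence, if
  $\alpha\approx A$, a premise $x:\alpha\vdash\psi$ tells us that
  $\psi[x/r]$ is true for every $r\lhd A$.

  \smallskip\noindent\emph{Equality.} Axiom~1 is trivial. Axioms 2
  and~$\beta$ and the rules eq, sym, trans and app follow from~(a).
  For~$\xi$, apply the inductive hypothesis with $x$ sent to a fresh
  variable, and abstract that variable.

  \smallskip\noindent\emph{Logic.} Axioms 3, 4, $\bot_t$ and
  rule~$p_i$ follow from~(b). Rule~$\bot_e$ holds because $\false$ is
  not true. Axiom~$c$, rule~$\supset_{t2}$ and the rules for
  $\forall$, $\exists$, $\vee$, $\wedge$ are read off from (b), (c),
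  (g) and~(h). For~$\forall_t$, note that if every instance is true or
  false, then either all are true or one is false.

  \smallskip\noindent\emph{Functions.} In~$\to_i$ we have
  $\alpha\approx A$. If $A=\emptyset$, then
  $(\alpha\to\beta)\approx\{\emptyset\}$, and every term represents
  the empty function. Otherwise there is some $r\lhd A$, so the second
  premise gives $\beta\approx B$ for some~$B$. It then gives
  $t[x/r]\lhd B$ for all $r\lhd A$, and we apply (d) and~(e).
  In~$\to_e$ the second premise gives $\alpha\approx A\ne\emptyset$,
  so again (d) and~(e) apply. Rule~$\to_t$ holds by~(e), since $\Tc_0$
  is closed under function spaces.

  \smallskip\noindent\emph{Subtypes and choice.} Rules $s_i$, $s_e$
  and~$s_{et}$ follow from (b) and~(f). The premises of~$s_t$ give
  $\alpha\approx A\in\Tc_0$ and, by~(d),
  $\lambda x.\varphi\lhd\Bool^A$. By~(f) the subtype names a subset
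  of~$A$, which lies in~$\Tc_0$. The premise of~$\epsilon_i$ gives
  $\alpha\approx A\ne\emptyset$, so
  $\epsilon\alpha\succ\mathit{eps}(\nm A)\in A$ by
  Lemma~\ref{lem_generic}(2).

  \smallskip\noindent\emph{Conditionals.} In each of $c_1$--$c_5$ the
  premises make $\varphi$ true or false. Distinguish these cases and
  use (C1), (C2) and~(a).

  \smallskip\noindent\emph{Inductive types.} Axioms 5--7 follow from
  $\pi_j[s_1,\ldots,s_k]\approx s_j$. The assertion $r:\iota$ is true
  iff $r\approx v$ for some $v\in\bar\iota$, which gives~$i_t$. By
  induction on the generation of~$\bar\iota$, the premises of~$i_i$
  show that $tv$ is true for all $v\in\bar\iota$. The conclusion
  follows by~(c).

  \smallskip\noindent\emph{Extensionality.} By~(g), the premises
  of~$e_b$ make $\varphi$ and~$\psi$ both true or both false, so
  $\varphi\approx\psi$. In~$e_f$ we have $\alpha\approx A$,
  $\beta\approx B$ and $(\alpha\to\beta)\approx B^A$. Let $s\succ f$
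  and $s'\succ f'$ with $f,f'\in B^A$. If $r\succ a\in A$, then
  $sr\succ f(a)$ and $s'r\succ f'(a)$. By (c) and~(i), the terms
  $\forall x:\alpha.\,sx=_\beta s'x$ and $s=_{\alpha\to\beta}s'$ are
  both true if $f=f'$, and both false otherwise. In either case the
  implication between them is true. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm_consistent}]
  A derivation of~$\bot$ in~$\I_s$ is also one in~$e\I_s$. By
  Theorem~\ref{thm_sound} it would give $\false\approx\true$, contrary
  to Lemma~\ref{lem_separation}. \qed
\end{proof}

\section{The Translation of First-Order Logic}\label{app_fo}

Weakening is admissible in~$\I_s$, by induction on derivations with
renaming of eigenvariables. Cut is derivable: from~$\varphi$ infer
$\varphi\vee\varphi$ and use~$\vee_e$.

\begin{lemma}\label{lem_implication}
  The following rules are admissible in~$\I_s$.
  \begin{itemize}
  \item[$\supset_i$:] From $\varphi:\Prop$ and $\varphi\vdash\psi$
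    infer $\varphi\supset\psi$.
  \item[$\supset_t$:] From $\varphi:\Prop$ and
    $\varphi\vdash\psi:\Prop$ infer $(\varphi\supset\psi):\Prop$.
  \item[$\supset_e$:] From $\varphi\supset\psi$ and $\varphi$
    infer~$\psi$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $S\equiv\set{y:\Prop}{\varphi}$ with $y$ fresh. In all three
  cases we have $\varphi:\Prop$, using~$p_i$ in the last, and so
  $S:\Type$ by~$s_t$. By~$s_e$ we have $x:S\vdash\varphi$. A cut
  followed by $\forall_i$ or~$\forall_t$ gives the first two rules.
  For the third, $\varphi$ yields $(\lambda y.\varphi)\bot$ by
  $\beta$, sym and~eq. So $\bot:S$ by $\bot_t$ and~$s_i$, and
  $\forall_e$ gives~$\psi$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm_conservative}]
  It suffices to prove the forward implication for~$\I_s$ and the
  converse for~$e\I_s$.

  For a finite set~$X$ of variables, let $\Gamma_X$ consist of
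  $\delta:\Type$, all $c:\tau_c$, and $x:\delta$ for $x\in X$. If $X$
  contains the free variables of a first-order term~$t$ or
  formula~$\psi$, then $\Gamma_X\vdash t:\delta$ and
  $\Gamma_X\vdash\psi:\Prop$. This follows by structural induction
  from $\to_e$, $\bot_t$, $\supset_t$ and~$\forall_t$.

  We show by induction on an $\FO$-derivation of $\Delta'\vdash\psi$
  that $\Gamma_X,\Delta'\vdash_{\I_s}\psi$ for some~$X$. Each rule
  of~$\FO$ is matched by its namesake, once $X$ is enlarged to supply
  the typing premises. At a $\forall$-introduction the eigenvariable
  is removed from~$X$. For the double negation axiom, axiom~$c$ gives
  $\psi\vee\neg\psi$. Under the hypothesis $\neg\neg\psi$ both cases
  yield~$\psi$, the second by $\supset_e$ and~$\bot_e$, and then
  $\supset_i$ applies.

  Thus $\Delta\vdash_\FO\varphi$ gives
  $\Gamma_X,\Delta\vdash_{\I_s}\varphi$ for some~$X$. A declaration
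  $x:\delta$ that is not in $\Gamma(\Delta,\varphi)$ is removed by
  applying~$\forall_i$ and then~$\forall_e$ with the extra declaration
  $y:\delta$ of $\Gamma(\Delta,\varphi)$. This proves the forward
  implication.

  For the converse, suppose $\Delta\not\vdash_\FO\varphi$. By
  G\"odel's completeness theorem there are a structure~$\mathcal A$
  and a valuation~$\sigma$ satisfying~$\Delta$ but not~$\varphi$.
  Carry out the construction with the universe of~$\mathcal A$ as the
  set~$M$ of individuals. Read $\delta$ as~$\nm M$. Read each
  symbol~$c$ as a parameter for its curried interpretation
  in~$\mathcal A$, with relations taking values in~$\Bool$. Valuations
  in~$\mathcal A$ are now substitutions of atoms for variables.

  For every valuation~$\sigma'$, rule~(P) shows that a first-order
  term under~$\sigma'$ is $\approx$-equal to its value
  in~$\mathcal A$. Moreover, $\psi\sigma'$ is true if $\mathcal A$
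  satisfies the formula~$\psi$ under~$\sigma'$, and false otherwise.
  This follows by induction on~$\psi$ from~(P) and
  Lemma~\ref{lem_truth}(c),(g), because $r\lhd M$ holds iff $r$ is
  $\approx$-equal to an individual.

  By Lemma~\ref{lem_basic} and Lemma~\ref{lem_truth}(b),(e), all
  members of $\Gamma(\Delta,\varphi)\sigma$ are true. So are those of
  $\Delta\sigma$, while $\varphi\sigma$ is false and hence not true.
  Theorem~\ref{thm_sound} now shows that
  $\Gamma(\Delta,\varphi),\Delta\not\vdash_{e\I_s}\varphi$. \qed
\end{proof}

\end{document}
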